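\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the fixed-point theorem for locally Wasserstein groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avraham-Re'em and Peterzil proved that when a locally Wasserstein group acts on a standard Borel space, every quasi-invariant \(\sigma\)-finite measure lives on the fixed points. We give a short proof of this theorem. From a point of the support which is not fixed, we write down finitely many densities on each large compact subgroup, and two direct estimates show that they violate Wasserstein stability. No cocycles, conditional expectations or limits of measures are involved.

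\smallskip

In an independent appendix we show that concentration of measure alone would not suffice: there is a L\'{e}vy group with a nontrivial nonsingular Borel action. This answers a question of Glasner--Tsirelson--Weiss.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group may act on a measure space in two senses: by transformations defined up to null sets, or by a Borel map defined at every point. The \emph{Borel lifting problem} is to decide when an action of the first kind comes from one of the second kind. Mackey and Ramsay showed that it always does if the group is locally compact and Polish \cite{Mackey,Ramsay}.

\smallskip

Large groups behave differently. Glasner--Tsirelson--Weiss proved that an invariant probability measure for a Borel action of a L\'{e}vy group gives full mass to the fixed points \cite[Thm.~1.1]{GTW}, and they asked whether a L\'{e}vy group can act nontrivially when only the measure class is preserved \cite[Question~1.2]{GTW}; see also \cite[Open Problem~7.1.19]{Pestov}. Under extra topological assumptions, such actions were ruled out by Avraham-Re'em--Roy \cite{AR} and by Hoareau--Le Ma\^{\i}tre \cite{HL} using Poisson suspensions. Avraham-Re'em and Peterzil then introduced a strengthening of concentration, \emph{Wasserstein stability}, and proved the following theorem \cite[Thm.~1]{AP}. The definitions are recalled in Section~\ref{sct:Wass}.

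\begin{mainthm}[Avraham-Re'em--Peterzil]\label{mthm1}
Suppose that a locally Wasserstein group \(G\) acts in a Borel way on a standard Borel space \(X\), and that \(\mu\) is a \(\sigma\)-finite Borel measure on \(X\) which is quasi-invariant under \(G\). Then \(\mu\)-almost every point of \(X\) is fixed by all of \(G\).
\end{mainthm}

The theorem applies to \(L^{0}([0,1],K)\) for compact metrizable \(K\), to the groups of measure preserving and of nonsingular automorphisms of the interval, to the unitary group of \(\ell^{2}\), and to the isometry group of the Urysohn space, among others \cite[Appendices~A--B]{AP}. The only earlier proof we know is the original one \cite[\S6]{AP}. The purpose of this note is to give a simpler one. Beyond textbook measure theory and the Baire category theorem, it relies only on the Becker--Kechris embedding theorem, as does the original.

\smallskip

One might hope to simplify further by using only the L\'{e}vy property, which every Wasserstein group has \cite[Cor.~2.5]{AP}. This is impossible.

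\begin{mainthm}\label{mthm2}
There are an abelian L\'{e}vy group \(G\), a continuous action of \(G\) on a compact metrizable space, and a quasi-invariant Borel probability measure for which the set of fixed points is null.
\end{mainthm}

Thus the question of Glasner--Tsirelson--Weiss has a positive answer. By Theorem~\ref{mthm1} this L\'{e}vy group is not Wasserstein, nor even locally so, which settles a question left open in \cite[\S4]{AP}. As far as we know, Theorem~\ref{mthm2} is new. It is proved in Appendix~\ref{app:Levy} and plays no part in the proof of Theorem~\ref{mthm1}.

\subsection{About the proof}

The argument in \cite{AP} first proves that \(\mu\) is invariant. It chooses pointwise Radon--Nikodym cocycles on the compact subgroups \(K_{n}\) by Mackey's cocycle theorem, expresses conditional expectations through them, and controls their variation by the Koopman representation. After a Lipschitz approximation, Wasserstein stability gives that the \(K_{n}\)-averages of \(\mu\) converge weakly to \(\mu\). A further argument, applied to all measures equivalent to \(\mu\), leads from invariance to fixed points.

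\smallskip

We do not pass through invariance. Instead, we condition \(\mu\) on a small ball around a point which is moved, call the result \(\sigma\), and consider the functions
\[g\mapsto\sigma(g.P),\quad g\in K_{n},\]
where \(P\) runs over a fine finite partition of the space. Since a translate of a partition is a partition, these functions are, in total, as nearly invariant under small translations as \(\sigma\) is. Since \(\sigma\) lives on a small ball, each of them vanishes outside a set which stays a fixed distance away from half of \(K_{n}\). These two facts are exactly what Wasserstein stability forbids.

\smallskip

The idea of testing Wasserstein stability on a kernel made from translates of the measure belongs to \cite{AP}, and so does the reduction from locally Wasserstein to Wasserstein groups; Remark~\ref{rem:compare} compares the two kernels. The use of a compact model goes back to \cite{GTW}. The observation that a set disjoint from one of its translates has Haar measure at most \(1/2\) is familiar from fixed-point arguments in the style of Gromov--Milman \cite{GM}. What is new is the conditioning and the finite kernel, which together replace all of the steps listed above.

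\section{Wasserstein and locally Wasserstein groups}\label{sct:Wass}

We recall the definitions of \cite[\S2.2, \S4]{AP}. Let \(K\) be a compact metrizable group with a compatible right-invariant metric \(d\) and Haar probability measure \(m\). Write \(B_{d}(r)\) for the ball of radius \(r\) about the identity \(e\). A {\bf density} is a nonnegative \(\phi\in L^{1}(K,m)\) of integral \(1\), and \(k\in K\) translates it by \(k.\phi(g):=\phi(k^{-1}g)\). The {\bf Wasserstein distance} from \(\phi m\) to \(m\) is
\[\mathbf{W}_{d}(\phi m,m):=\sup\Big\{\Big|\int_{K}f\,dm-\int_{K}f\phi\,dm\Big|:f:K\to\mathbb{R}\text{ is \(1\)-Lipschitz}\Big\}.\]
A {\bf kernel} is a measurable family \(\Phi=\{\phi_{z}:z\in Z\}\) of densities indexed by a probability space \((Z,\zeta)\); in our proof \(Z\) will be finite. Its local and global variations are
\[\mathbf{v}_{m}(\Phi,r):=\sup_{k\in B_{d}(r)}\int_{Z}\tfrac{1}{2}\|k.\phi_{z}-\phi_{z}\|_{L^{1}(m)}\,d\zeta(z)
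\quad\text{and}\quad
\mathbf{w}_{d}(\Phi):=\int_{Z}\mathbf{W}_{d}(\phi_{z}m,m)\,d\zeta(z).\]

A {\bf skeleton} of a Polish group is an increasing sequence \(K_{1}\leq K_{2}\leq\dotsm\) of compact subgroups with dense union. We denote the Haar probability measure of \(K_{n}\) by \(m_{n}\).

\begin{defn}\label{dfn:Wass}
A Polish group is {\bf Wasserstein} if it has a compatible right-invariant metric \(d\), a skeleton \((K_{n})\), and positive numbers \(r_{n}\to0\), such that for any choice of kernels \(\Phi_{n}\) on \((K_{n},d,m_{n})\),
\[\mathbf{v}_{m_{n}}(\Phi_{n},r_{n})\to0\quad\Longrightarrow\quad\mathbf{w}_{d}(\Phi_{n})\to0.\]
A Polish group \(G\) is {\bf locally Wasserstein} if some sequence of continuous homomorphisms \(\iota_{j}:H_{j}\to G\), with each \(H_{j}\) Wasserstein, has images which together generate a dense subgroup of \(G\).
\end{defn}

\section{Nonsingular actions: generalities}

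\subsection{Borel \(G\)-spaces}

Fix a Polish group \(G\). A {\bf Borel \(G\)-space} is a standard Borel space with a jointly Borel action \((g,x)\mapsto g.x\). A {\bf compact \(G\)-space} is a compact metrizable space with a jointly continuous action. We use the following theorem \cite[Thm.~2.6.6]{BK}.

\begin{thm}[Becker--Kechris]\label{thm:BK}
For every Borel \(G\)-space \(X\) there are a compact \(G\)-space \(Y\) and an injective \(G\)-equivariant Borel map \(X\to Y\).
\end{thm}

\subsection{Continuity in total variation}

A measure \(\mu\) is {\bf quasi-invariant} if \(g_{\ast}\mu\) and \(\mu\) have the same null sets for every \(g\in G\). For a finite signed measure \(\tau\) on \(X\), write \(\|\tau\|:=|\tau|(X)\). The next lemma is classical (compare \cite[Fact~5.2]{AP}), and we include the usual category argument.

\begin{lem}\label{lem:cont}
Let \(\mu\) be a quasi-invariant probability measure on a compact \(G\)-space \(X\), and let \(\sigma\ll\mu\) be a probability measure. Then \(\|k_{\ast}\sigma-\sigma\|\to0\) as \(k\to e\).
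\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
All the measures \(g_{\ast}\sigma\) belong to the separable space \(L^{1}(\mu)\). Take a dense sequence \((\tau_{i})\) in this space and \(\delta>0\). The sets \(F_{i}:=\{g:\|g_{\ast}\sigma-\tau_{i}\|\leq\delta\}\) cover \(G\). They are closed, since \(\|g_{\ast}\sigma-\tau_{i}\|\) is the supremum of the continuous functions \(g\mapsto\int f(g.x)\,d\sigma(x)-\int f\,d\tau_{i}\), over continuous \(f:X\to[-1,1]\). By Baire's theorem, some \(F_{i}\) contains \(gU\) for an element \(g\) and an identity neighborhood \(U\). Then \(\|k_{\ast}\sigma-\sigma\|=\|(gk)_{\ast}\sigma-g_{\ast}\sigma\|\leq2\delta\) for all \(k\in U\).
\end{proof}

\section{Proof of the main theorem}

\subsection{The case of Wasserstein groups}

\begin{prop}\label{prop:main}
Let \(G\) be a Wasserstein group and \(\mu\) a quasi-invariant probability measure on a compact \(G\)-space \(X\). Then \(G\) fixes every point of the topological support of \(\mu\).
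\end{prop}

Take \(d\), \(K_{n}\) and \(r_{n}\) as in Definition~\ref{dfn:Wass}, and a compatible metric \(\rho\) on \(X\). Suppose that \(x_{0}\in\operatorname{supp}\mu\) is not fixed. Its stabilizer is closed, so \(h.x_{0}\neq x_{0}\) for some \(h\) in some \(K_{N}\). Choose an open set \(V\ni x_{0}\) with \(V\cap h.V=\emptyset\). By continuity of the action at \((e,x_{0})\), there is \(\epsilon>0\) such that
\begin{equation}\label{eq:eps}
d(k,e)<\epsilon\ \text{ and }\ \rho(y,x_{0})<2\epsilon\quad\Longrightarrow\quad k.y\in V.
\end{equation}
The ball \(A:=\{y:\rho(y,x_{0})<\epsilon\}\) has positive measure. Put \(\sigma:=\mu(\,\cdot\cap A)/\mu(A)\).

\smallskip

Let \(n\geq N\). The action map is uniformly continuous on \(K_{n}\times X\), so there is a finite Borel partition \(\mathcal{P}_{n}\) of \(X\) such that \(g.P\) has diameter at most \(\epsilon\) for all \(g\in K_{n}\) and \(P\in\mathcal{P}_{n}\). The functions \(g\mapsto\sigma(g.P)\), \(P\in\mathcal{P}_{n}\), are Borel and sum to \(1\). Hence the weights
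\[\zeta(P):=\int_{K_{n}}\sigma(g.P)\,dm_{n}(g)\]
sum to \(1\). Let \(\Phi_{n}\) be the kernel indexed by the cells of positive weight, with these weights, and with densities
\[\phi_{P}(g):=\frac{\sigma(g.P)}{\zeta(P)},\quad g\in K_{n}.\]

\begin{claim}\label{clm:local}
\(\mathbf{v}_{m_{n}}(\Phi_{n},r_{n})\to0\).
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:local}]
For \(k\in K_{n}\) we have \(k.\phi_{P}(g)=(k_{\ast}\sigma)(g.P)/\zeta(P)\). For each \(g\) the sets \(g.P\) are pairwise disjoint, so
\[\sum\nolimits_{P}\zeta(P)\,\|k.\phi_{P}-\phi_{P}\|_{L^{1}(m_{n})}=\int_{K_{n}}\sum\nolimits_{P}\big|(k_{\ast}\sigma-\sigma)(g.P)\big|\,dm_{n}(g)\leq\|k_{\ast}\sigma-\sigma\|.\]
Since \(r_{n}\to0\), the claim follows from Lemma~\ref{lem:cont}.
\end{proof}

\begin{claim}\label{clm:global}
\(\mathbf{w}_{d}(\Phi_{n})\geq\epsilon/2\) for every \(n\geq N\).
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:global}]
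Fix a cell \(P\) of positive weight and a point \(x\in P\), and put
\[S:=\{g\in K_{n}:\phi_{P}(g)>0\}\quad\text{and}\quad T:=\{g\in K_{n}:g.x\in V\}.\]
As \(V\cap h.V=\emptyset\), the sets \(T\) and \(hT\) are disjoint, so \(m_{n}(T)\leq1/2\). If \(s\in S\), then \(s.P\) meets \(A\), and therefore \(\rho(s.x,x_{0})<2\epsilon\). If moreover \(g\in K_{n}\) and \(d(g,s)<\epsilon\), then \(d(gs^{-1},e)<\epsilon\), and \eqref{eq:eps} gives \(g.x=(gs^{-1}).(s.x)\in V\). Thus the \(1\)-Lipschitz function \(f:=d(\,\cdot\,,S)\) is at least \(\epsilon\) outside \(T\). It vanishes on \(S\), so
\[\mathbf{W}_{d}(\phi_{P}m_{n},m_{n})\geq\int_{K_{n}}f\,dm_{n}-\int_{K_{n}}f\phi_{P}\,dm_{n}=\int_{K_{n}}f\,dm_{n}\geq\epsilon/2.\]
Now average over \(P\).
\end{proof}

The two claims contradict Definition~\ref{dfn:Wass}, and Proposition~\ref{prop:main} is proved.\qed

\subsection{The general case of locally Wasserstein groups}

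\begin{proof}[Proof of Theorem~\ref{mthm1}]
We may assume that \(\mu\neq0\) and replace it by an equivalent probability measure. Pushing \(\mu\) forward by the map of Theorem~\ref{thm:BK}, we may also assume that \(X\) is a compact \(G\)-space: the pushforward is quasi-invariant, and a point is fixed if and only if its image is.

Let \(\iota_{j}:H_{j}\to G\) be as in Definition~\ref{dfn:Wass}, and let \(x\in\operatorname{supp}\mu\). By Proposition~\ref{prop:main}, applied to the action of \(H_{j}\) through \(\iota_{j}\), the stabilizer of \(x\) contains every \(\iota_{j}(H_{j})\). It is a closed subgroup, so it equals \(G\). Since \(\operatorname{supp}\mu\) is conull, the theorem follows.
\end{proof}

\begin{rem}\label{rem:compare}
If \(\mu\) is used in place of \(\sigma\), then \(\phi_{P}\) is the \(\nu_{n}\)-average over \(x\in P\) of the densities \(w_{n,x}\) of \cite[\S6.2]{AP}. Averaging over a cell is what removes the need for a pointwise cocycle. Conditioning on \(A\) is what makes the lower bound on the Wasserstein distance a statement about supports.
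\end{rem}

\appendix

\section{A L\'{e}vy group with a nontrivial nonsingular action}\label{app:Levy}

Here we prove Theorem~\ref{mthm2}. Recall that a Polish group is {\bf L\'{e}vy} if it has a compatible right-invariant metric and a skeleton \((K_{n})\) with the following property: for every \(\epsilon>0\) and all Borel sets \(E_{n}\subseteq K_{n}\) with \(m_{n}(E_{n})\geq1/2\), the \(m_{n}\)-measure of the \(\epsilon\)-neighborhood of \(E_{n}\) tends to \(1\).

\smallskip

The construction uses the broadcast process on a tree \cite{EKPS}, decoded by a Lipschitz variant of recursive majority (compare \cite{Mossel}). The skeleton consists of discrete cubes, at a scale in the range where cubes concentrate but are not Wasserstein stable \cite[Prop.~2.7]{AP}.

\subsection{The space}

Put \(b_{0}:=2\) and \(b_{n+1}:=b_{n}^{13}\). Let \(\mathbb{T}\) be a forest with levels \(L_{0},L_{1},\dotsc\), where \(|L_{0}|=2\) and each vertex of \(L_{n}\) has \(b_{n}^{12}\) children. Thus \(|L_{n}|=b_{n}\). Let \(c(t):=\max\{-1,\min\{1,t\}\}\), which is odd and \(1\)-Lipschitz. For \(x\in[-1,1]^{\mathbb{T}}\) and \(v\in L_{n}\), consider the equation
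\begin{equation}\label{eq:rec}
x_{v}=c\Big(2b_{n}^{-8}\sum\nolimits_{w\text{ child of }v}x_{w}\Big).
\end{equation}
Let \(X\) be the compact set of points satisfying \eqref{eq:rec} at every vertex, with the metric
\[\rho(x,y):=\sum\nolimits_{l\geq0}2^{-l-1}\max\nolimits_{v\in L_{l}}|x_{v}-y_{v}|.\]
If \(y\) satisfies \eqref{eq:rec} at all but finitely many vertices, then exactly one point \(\pi(y)\in X\) agrees with \(y\) at all but finitely many vertices. It is obtained by recomputing the first few levels by \eqref{eq:rec}, and \(\pi\) is a Borel map.

\smallskip

Let \(K_{n}:=\{\pm1\}^{L_{n}}\). Extend \(g\in K_{n}\) to the later levels by giving each vertex the sign of its ancestor in \(L_{n}\). This embeds \(K_{n}\) in \(K_{n+1}\), and we put \(\Gamma:=\bigcup_{n}K_{n}\). For \(g\in K_{n}\) and \(x\in X\), define \(g.x\) by \((g.x)_{w}:=g_{w}x_{w}\) on the levels \(\geq n\), and by \eqref{eq:rec} on the earlier levels. Since \(c\) is odd, \(g.x\in X\). By the uniqueness just noted, \(g.x\) does not depend on \(n\), and this defines an action of \(\Gamma\) by homeomorphisms. It is faithful, because the constant function \(1\) lies in \(X\).

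\subsection{The measure}

Let \(\eta_{w}\), \(w\in\mathbb{T}\setminus L_{0}\), be independent random signs, with mean \(b_{n}^{-4}\) when \(w\in L_{n+1}\). Define \(\xi\in\{\pm1\}^{\mathbb{T}}\) by \(\xi_{v}:=1\) on \(L_{0}\), and \(\xi_{w}:=\xi_{v}\eta_{w}\) when \(w\) is a child of \(v\). Then \(\xi\) satisfies \eqref{eq:rec} at \(v\in L_{n}\) exactly when the sum of the \(\eta_{w}\) over the children of \(v\) is at least \(b_{n}^{8}/2\). This sum has mean \(b_{n}^{8}\) and variance at most \(b_{n}^{12}\), so by Chebyshev's inequality the equation fails at \(v\) with probability at most \(4b_{n}^{-4}\). As \(\sum_{n}b_{n}\cdot4b_{n}^{-4}<\infty\), the Borel--Cantelli lemma shows that \(\pi(\xi)\) is almost surely defined. Let \(\mu\) be its law.

\begin{claim}\label{clm:small}
Suppose that \(g\in K_{n+1}\) has \(j\) entries equal to \(-1\) on \(L_{n+1}\). Then \(g_{\ast}\mu\) is equivalent to \(\mu\), and
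\[\|g_{\ast}\mu-\mu\|\leq2b_{n}^{-4}\sqrt{j}\quad\text{and}\quad\sup\nolimits_{x\in X}\rho(g.x,x)\leq4jb_{n}^{-8}+2^{-n}.\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:small}]
Replacing \(\eta_{w}\) by \(g_{w}\eta_{w}\) for \(w\in L_{n+1}\) multiplies \(\xi\) by \(g\) on all levels \(\geq n+1\), and so turns \(\pi(\xi)\) into \(g.\pi(\xi)\). This changes the means of \(j\) independent signs from \(\theta:=b_{n}^{-4}\) to \(-\theta\). The old and new laws \(p,q\) of these \(j\) signs are equivalent, and \(a:=\sum\sqrt{pq}=(1-\theta^{2})^{j/2}\). By the Cauchy--Schwarz inequality,
\[\sum|p-q|=\sum|\sqrt{p}-\sqrt{q}|\,(\sqrt{p}+\sqrt{q})\leq2\sqrt{1-a^{2}}\leq2\theta\sqrt{j}.\]
Both the equivalence and this bound pass to the image measures \(\mu\) and \(g_{\ast}\mu\).

For the last assertion, put \(D_{l}:=\sum_{v\in L_{l}}|(g.x)_{v}-x_{v}|\). Then \(D_{n+1}\leq2j\), and \eqref{eq:rec} gives \(D_{l}\leq2b_{l}^{-8}D_{l+1}\leq D_{l+1}\). Hence \(D_{l}\leq4jb_{n}^{-8}\) for all \(l\leq n\). The levels \(l>n\) contribute at most \(2^{-n}\) to \(\rho(g.x,x)\).
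\end{proof}

\subsection{The group}

Define a metric on \(\Gamma\) by
\[d(g,g'):=\sup\nolimits_{x\in X}\rho(g.x,g'.x)+\|g_{\ast}\mu-g'_{\ast}\mu\|.\]
The first term is right-invariant and the second is left-invariant. Since \(\Gamma\) is abelian, \(d\) is invariant. The completion \(G\) of \((\Gamma,d)\) is therefore an abelian Polish group with skeleton \((K_{n})\).

\begin{claim}\label{clm:Levy}
\(G\) is a L\'{e}vy group.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:Levy}]
Let \(E\subseteq K_{n+1}\) have measure at least \(1/2\), and let \(f\) be the Hamming distance to \(E\). A \(1\)-Lipschitz function on a Hamming cube of dimension \(M\) has variance at most \(M/4\), by the Efron--Stein inequality \cite{ES}. Here \(M=b_{n}^{13}\), so
\[m_{n+1}(f=0)\cdot m_{n+1}(f>b_{n}^{7})\cdot b_{n}^{14}\leq\operatorname{Var}(f)\leq b_{n}^{13}/4.\]
Thus \(m_{n+1}(f>b_{n}^{7})\leq1/(2b_{n})\to0\). By Claim~\ref{clm:small} and the invariance of \(d\), every element with \(f\leq b_{n}^{7}\) is within \(d\)-distance \(2b_{n}^{-1/2}+4b_{n}^{-1}+2^{-n}\) of \(E\), and this distance tends to \(0\).
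\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm2}]
Let \(g_{i}\in\Gamma\) converge to \(g\in G\). By the first term of \(d\), the maps \(x\mapsto g_{i}.x\) converge uniformly to a continuous map \(x\mapsto g.x\), which depends continuously on \(g\) in the uniform metric. Composition respects uniform limits of continuous self-maps of \(X\), so \(X\) becomes a compact \(G\)-space. By the second term of \(d\), the measures \((g_{i})_{\ast}\mu\) converge in norm. They also converge weakly to \(g_{\ast}\mu\), so this is their norm limit, and Claim~\ref{clm:small} gives \(g_{\ast}\mu\ll\mu\). The same holds for \(g^{-1}\), so \(\mu\) is quasi-invariant under the group \(G\), which is L\'{e}vy by Claim~\ref{clm:Levy}.

Finally, the constant element \(-1\in K_{0}\) acts by \(x\mapsto-x\) and fixes only the point \(0\). Almost surely all but finitely many coordinates of \(\pi(\xi)\) equal \(\pm1\), so the set of fixed points is \(\mu\)-null.
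\end{proof}

\end{document}
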